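\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assm}{Assumption}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bS}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Dimension-free bounds for singular values of data matrices
with general independent columns}
\author{Claude}
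\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a $p\times n$ matrix whose columns $x_j$ are independent centred
Gaussian vectors with arbitrary covariance matrices, and let $S=XX^\top$. We
prove that, up to a universal constant, the spectrum of $S$ is equivalent in
the sense of majorization to the spectrum of $\E S$ together with the squared
lengths of the columns. In particular,
$\E\|X\|\asymp\|\E S\|^{1/2}+\E\max_j|x_j|$, with no logarithmic factor and no
condition on the dimensions or the covariances. This extends the theorem of
Lata\l a, van Handel and Youssef from independent entries to independent
columns, and from Schatten norms to all unitarily invariant norms of $S$. We
also identify the matrices that maximize the moments of $S$, and we show that
$S$ has no eigenvalues away from the support of its deterministic equivalent
under a condition of optimal logarithmic order. The norm bounds extend to
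sub-Gaussian columns. Applications are given to realized covariance matrices,
matrix-valued auto-regressions and mixture models.

\medskip\noindent
\emph{MSC2020:} 60B20, 62H10, 46B09.\\
\emph{Keywords:} Large data matrix; nonhomogeneous random matrix; unitarily
invariant norm; spectral outliers; realized covariance matrix.
\end{abstract}

\section{Introduction}

Observations collected at different times or from different populations seldom
share a covariance matrix. Let $X=(x_1,\ldots,x_n)$ be a $p\times n$ data
matrix with independent centred columns, and put
$\Sigma_j=\E x_jx_j^\top$. The squared singular values of $X$ are the
eigenvalues of
\begin{equation}\label{eq:S}
S=XX^\top=\sum_{j=1}^nx_jx_j^\top .
\end{equation}
Normalizing factors such as $n^{-1/2}$ are absorbed into the columns.

Mei, Wang and Yao \cite{MWY} found the limiting spectral distribution (LSD) of
$S$ when $p$ and $n$ are comparable and the $\Sigma_j$ are asymptotically
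simultaneously diagonalizable. Deterministic equivalents for non-commuting
$\Sigma_j$ appear in \cite{WCDS,Yin}. An LSD is unaffected by any $o(p)$
eigenvalues. It therefore cannot tell how large the leading singular values of
a noise matrix are, which is what one needs in order to separate a signal from
that noise. This paper deals with that question. Write $\Sigma=\E S$ and
\begin{equation}\label{eq:par}
a=\max_j\tr\Sigma_j,\qquad b=\|\Sigma\|,\qquad s=\max_j\|\Sigma_j\|,
\qquad d=\tr\Sigma .
\end{equation}
There are two evident reasons for $\|S\|$ to be large: $\E\|S\|\ge b$, and
$\|S\|\ge\max_j|x_j|^2$. The following results bear on whether there are
others.

\begin{enumerate}
\item[(a)] \emph{A common covariance matrix.}
Bai and Silverstein \cite{BS98} excluded eigenvalues outside the support of
the deterministic equivalent. Koltchinskii and Lounici \cite{KL} determined
the order of $\E\|S-\Sigma\|$ for Gaussian columns in every dimension. Local
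laws and the Tracy--Widom limit are now known under concentration of quadratic
forms alone \cite{FMPW,MM,CL}.

\item[(b)] \emph{Different covariance matrices of comparable size.}
Kammoun and Alouini \cite{KA} excluded outliers for Gaussian columns in the
proportional regime, with the eigenvalues of the $n\Sigma_j$ bounded above and
below.

\item[(c)] \emph{Arbitrary independent columns.}
Rudelson's inequality \cite{Rud} gives
$\E\|S\|\lesssim b+\log(en)\,\E\max_j|x_j|^2$. The logarithm multiplies the
whole of the second term.

\item[(d)] \emph{Gaussian matrices with a variance profile.}
For diagonal $\Sigma_j$, Bandeira and van Handel \cite{BvH} proved
$\E\|X\|\lesssim\sqrt a+\sqrt b+\sqrt{s\log(en)}$. Lata\l a, van Handel and
Youssef \cite{LvHY} then obtained matching dimension-free upper and lower
bounds for the operator norm and the Schatten norms, and so proved a conjecture
of Lata\l a. Sharper moment comparisons and bounds on $S-\Sigma$ are in
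\cite{BrvH,CHZ}.

\item[(e)] \emph{Intrinsic freeness.}
The theory of Bandeira, Boedihardjo and van Handel \cite{BBvH} covers all
Gaussian matrices. For independent columns it gives
$\E\|X\|\lesssim\sqrt a+\sqrt b+\sqrt s\log^{3/2}(n+p)$, and it excludes
outliers when $s\log^3(n+p)$ is small compared with $a+b$.
\end{enumerate}

Each of the three models that motivated \cite{MWY} has a natural version for
which these results are not sharp.

\medskip\noindent
\emph{Case I. Diffusions with rotating co-volatility.}
The instantaneous covariance of a price process may have low effective rank
while its eigenvectors move through the whole space. The increments then have
singular, non-commuting covariance matrices.

\medskip\noindent
\emph{Case II. Matrix-valued auto-regressions.}
If a coefficient matrix is not normal, the covariance matrices of the columns
need not commute. Near a unit root they also differ widely in size.

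\medskip\noindent
\emph{Case III. Mixtures with many components.}
The components may have unrelated eigenvectors, and their number may be
comparable with the sample size.

\medskip
We show that for Gaussian columns the two evident reasons are the only ones,
whatever the $\Sigma_j$ may be. The same statement holds for the sum of the $q$
largest eigenvalues of $S$, for all $q$ at once, and hence for every unitarily
invariant norm. We also lower the power of the logarithm in (e) from three to
one, which is optimal.

The arguments behind (d) use that the moments of $S$ are sums of non-negative
terms indexed by the entries of $X$. When the $\Sigma_j$ do not commute, the
terms are traces of products of the $\Sigma_j$ and may have either sign. The
main new tool, Lemma~\ref{lem:key}, writes the sum attached to each Wick
pairing as a composition of Hilbert space operators, ordered so that the bound
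from the diagonal case holds without loss. Bounding sums over pairings by
operator products goes back to Buchholz \cite{Buc}. Comparison with a smaller
i.i.d.\ matrix comes from \cite{BvH,BrvH} (see also \cite{HT}), and
decomposition into blocks of doubly exponential size comes from \cite{LvHY}.
For outliers we combine the lemma with the standard reduction of a one-face map
to its scheme \cite{CMS,FS}, and we test the spectrum with polynomials, as in
\cite{CGTvH}.

Section~\ref{sec:main} states the results. Section~\ref{sec:rel} compares them
with earlier ones, and Section~\ref{sec:app} treats Cases I--III. The proofs of
the main results are in the Appendix.

\section{Main results}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm
and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The letters $C,c$ denote
positive universal constants that may change from line to line, and
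$\lesssim,\asymp$ hide such constants.

\begin{assm}\label{assm}
The columns $x_1,\ldots,x_n\in\R^p$ are independent, $x_j\sim N(0,\Sigma_j)$,
and $\Sigma\ne0$.
\end{assm}

A \emph{symmetric norm} is a norm $\Phi$ on finitely supported real sequences
that is invariant under permutations and sign changes. For a symmetric matrix
$A$, let $\Phi(A)$ be its value at the eigenvalues of $A$. Every unitarily
invariant norm of $A$ has this form.

\begin{thm}\label{thm:main}
There is a universal constant $C$ such that the following hold under
Assumption~\ref{assm}.
\begin{enumerate}
\item[(i)] For every convex non-decreasing $\phi:[0,\infty)\to[0,\infty)$ with
$\phi(0)=0$,
\[
\max\Big\{\tr\phi(\Sigma),\ \sum_j\E\phi(|x_j|^2)\Big\}
\le\E\tr\phi(S)\le\tr\phi(C\Sigma)+\sum_j\E\phi(C|x_j|^2).
\]
\item[(ii)] For every symmetric norm $\Phi$, with
$\ell_X=(|x_1|^2,\ldots,|x_n|^2)$,
\[
\max\{\Phi(\Sigma),\ \E\Phi(\ell_X)\}\le\E\Phi(S)
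\le C\{\Phi(\Sigma)+\E\Phi(\ell_X)\}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:norm}
Under Assumption~\ref{assm}, number the columns so that $\|\Sigma_j\|$ is
non-increasing. Then
\[
\E\|X\|\asymp\sqrt b+\E\max_j|x_j|
\asymp\sqrt a+\sqrt b+\max_j\sqrt{\|\Sigma_j\|\log(1+j)} .
\]
\end{cor}

\begin{cor}\label{cor:subg}
Let $Y=(y_1,\ldots,y_n)$ be a random matrix such that
\begin{equation}\label{eq:subg}
\E\exp\Big(\sum_j\langle u_j,y_j\rangle\Big)
\le\exp\Big(\frac{K^2}2\sum_ju_j^\top\Sigma_ju_j\Big)
\qquad\text{for all }u_1,\ldots,u_n\in\R^p .
\end{equation}
Then $\E\Phi(YY^\top)\le CK^2\{\Phi(\Sigma)+\E\Phi(\ell_X)\}$ for every
symmetric norm $\Phi$, where $X$ is the Gaussian matrix of
Assumption~\ref{assm}.
\end{cor}

\begin{rem}
Condition \eqref{eq:subg} holds for independent sub-Gaussian columns, with any
dependence among their coordinates. The Gaussian lengths $\ell_X$ cannot be
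replaced by those of $Y$. In Seginer's example \cite{Seg}, $Y$ is a direct sum
of $2^{N^2}$ independent $N\times N$ matrices of random signs. Then
$b=|y_j|^2=N$, but $\E\|YY^\top\|\asymp N^2$.
\end{rem}

Theorem~\ref{thm:main} is deduced from an exact extremal principle.

\begin{thm}\label{thm:ext}
Under Assumption~\ref{assm}, suppose that $s\le1$, $a\le p_0$ and $b\le n_0$
for positive integers $p_0,n_0$. Let $G$ be a $p_0\times n_0$ matrix with
i.i.d.\ $N(0,1)$ entries. Then for every integer $k\ge1$,
\[
\E\tr S^k\le\frac d{p_0n_0}\,\E\tr(GG^\top)^k,\qquad
\big|\E\tr(S-\Sigma)^k\big|\le\frac d{p_0n_0}\,\E\tr(GG^\top-n_0I)^k .
\]
Both are equalities when $X$ is a direct sum of independent copies of $G$.
\end{thm}

\begin{cor}\label{cor:sharp}
Let $L=\log\{ed/\max(a,b)\}$, so that $1\le L\le\log\{e\min(n,p)\}$. Under
Assumption~\ref{assm}, for $0<\eps\le1$,
\begin{align}
\E\|X\|&\le(1+\eps)(\sqrt a+\sqrt b)+C\sqrt{sL/\eps},\label{eq:sharp}\\
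\big(\E\|S-\Sigma\|^2\big)^{1/2}
&\le C\big\{\sqrt{b(a+sL)}+a+sL\big\}.\label{eq:dev}
\end{align}
\end{cor}

To locate the whole spectrum, consider the equation
\begin{equation}\label{eq:mde}
M(z)=\Big(\sum_{j=1}^n\frac{\Sigma_j}{1+\tr\Sigma_jM(z)}-zI\Big)^{-1}.
\end{equation}
It determines recursively the Laurent coefficients of a solution
$M(z)=-z^{-1}I+O(z^{-2})$ at infinity. The function $p^{-1}\tr M(z)$ is the
Stieltjes transform of a compactly supported probability measure $\nu$ (see
Section~\ref{ssec:out}). This is the usual deterministic equivalent of the
spectral distribution of $S$.

\begin{thm}\label{thm:out}
Under Assumption~\ref{assm}, scale the columns so that $\max(a,b)\le1$. Then
for $0<\eps\le1$,
\[
\P\big\{S\text{ has an eigenvalue }\lambda\text{ with }
\dist(\lambda,\supp\nu)>\eps\big\}
\le\frac{Cd}{\eps^2}\exp\Big(-\frac{c\,\eps^{26}}s\Big).
\]
Here $d\le\min(n,p)$. In particular, if $s\log(e+d)\to0$, then the largest
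distance from an eigenvalue of $S$ to $\supp\nu$ tends to zero in probability.
\end{thm}

\begin{rem}
The theorem applies at both ends of the spectrum and in every gap. The exponent
$26$ is not meant to be optimal, but the order of the condition on $s$ is. Let
$X$ be a direct sum of $p/N$ independent $N\times N$ matrices with i.i.d.\
$N(0,1/N)$ entries. Then $a=b=1$, $s=1/N$, $d=p$ and $\supp\nu=[0,4]$. If
$N\le\frac13\log p$, then with probability tending to one the square of some
entry exceeds $5$, and so does $\|S\|$.
\end{rem}

\section{Relation to the existing works}\label{sec:rel}

\subsection{Sample covariance matrices for i.i.d.\ and weighted samples}

Let $\Sigma_j=\Gamma/n$ and $r=\tr\Gamma/\|\Gamma\|$. Then $L\le\log(er)\le r$,
so $sL\le a$, and \eqref{eq:dev} becomes the upper bound of \cite{KL}:
\[
\E\|S-\Gamma\|\lesssim\|\Gamma\|\big(\sqrt{r/n}+r/n\big).
\]
For weighted samples $\Sigma_j=w_j\Gamma$ with $w_1\ge w_2\ge\cdots$, we have
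$j\|\Sigma_j\|\le b$. Corollary~\ref{cor:norm} then gives
$\E\|X\|\asymp\sqrt a+\sqrt b$, which is Chevet's estimate.

\subsection{Gram matrices with a variance profile}

If the $\Sigma_j$ are diagonal, then $X$ has independent entries and the
eigenvalues of $\Sigma$ are the expected squared lengths of the rows. Taking
$\Phi$ to be the $\ell_q$ norm, $1\le q\le\infty$, in Theorem~\ref{thm:main}
recovers the two-sided estimates of \cite{LvHY} for the Schatten norms of $X$
of order $2q$. Theorem~\ref{thm:ext} and Corollary~\ref{cor:sharp} reduce to
results of the type proved in \cite{BvH,BrvH,CHZ}. To our knowledge, the
statements for general $\phi$ and $\Phi$, and Theorem~\ref{thm:out}, are new
even in this case.

\subsection{General Gaussian matrices}

For independent columns, the covariance matrix of the entries of $X$ has norm
$s$, so the parameter $v(X)$ of \cite{BBvH} equals $\sqrt s$.
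Corollary~\ref{cor:norm} replaces their term $v(X)\log^{3/2}(n+p)$ by one of
the exact order. Theorem~\ref{thm:out} replaces their condition
$s\log^3(n+p)\to0$ by $s\log(e+d)\to0$. The results of \cite{BBvH} also allow
dependent columns and a non-zero mean, and they give a better dependence on
$\eps$. We do not treat those cases.

\subsection{Simultaneously diagonalizable covariance matrices}

In the model of \cite{MWY},
$\Sigma_j=n^{-1}U^\top\diag_l\{f(\mathbf u_l,\mathbf v_j)\}U$ with $f$ bounded.
The substitution $M(z)=-z^{-1}U^\top\diag_l\{(1+K(\mathbf u_l,z))^{-1}\}U$
turns \eqref{eq:mde} into their equation for $K$, with $p/n$ and the empirical
laws of the $\mathbf u_l$ and $\mathbf v_j$ in place of their limits. Thus
$\nu$ is the finite-size version of their LSD. In the proportional regime
$a,b=O(1)$ and $s=O(1/n)$. For Gaussian columns, Theorem~\ref{thm:out} and the
Borel--Cantelli lemma then exclude outliers almost surely.

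\section{Applications}\label{sec:app}

\subsection{Realized covariance matrices with arbitrary co-volatility}

Let $dY_t=\Gamma_t\,dB_t$ be observed at times
$0=\tau_0<\cdots<\tau_n=1$, and put $c_t=\Gamma_t\Gamma_t^\top$. Suppose that
$\Gamma$ and the times are independent of the Brownian motion $B$, and
condition on them. The increments satisfy Assumption~\ref{assm} with
$\Sigma_j=\int_{\tau_{j-1}}^{\tau_j}c_t\,dt$. The matrices $S$ and $\Sigma$ are
the realized and integrated covariance matrices studied in \cite{ZL,MWY}.

\begin{thm}
Let $\ell=a+s\log(en)$. Then
$(\E\|S-\Sigma\|^2)^{1/2}\le C(\sqrt{b\ell}+\ell)$. If
$\tr\Sigma_j\ge\kappa\ell$ for all $j$, the reverse inequality holds with a
constant that depends only on $\kappa>0$.
\end{thm}

\begin{proof}
The upper bound is \eqref{eq:dev}. Since
$\E(S-\Sigma)^2=\sum_j\{(\tr\Sigma_j)\Sigma_j+\Sigma_j^2\}$, we have
$\E\|S-\Sigma\|^2\ge\kappa\ell b$. Also
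$\E\|S-\Sigma\|\ge\E|x_1|^2-b\ge\kappa\ell-b$. Use the first bound alone if
$\kappa\ell\le2b$, and both bounds otherwise.
\end{proof}

For equally spaced times,
$\ell\le n^{-1}\{\sup_t\tr c_t+\log(en)\sup_t\|c_t\|\}$. The error is thus
controlled by the instantaneous effective rank, however the eigenvectors move.

Leverage can be allowed in the norm bounds. Suppose that $\Gamma$ is merely
adapted, the times are deterministic, and
$\int_{\tau_{j-1}}^{\tau_j}c_t\,dt\preceq\Sigma_j$ for deterministic matrices
$\Sigma_j$. The exponential martingale then gives \eqref{eq:subg} with $K=1$,
so Corollary~\ref{cor:subg} applies.

\subsection{The matrix-valued auto-regressive model}

Consider the $p\times n$ process $X_t=AX_{t-1}B^\top+Z_t$ of \cite{CXY}, with
i.i.d.\ standard Gaussian innovations. Let $B$ be symmetric and $A$ arbitrary,
and let the product of their spectral radii be less than one.

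\begin{thm}
The stationary solution satisfies
\[
\E\|X_t\|^2\asymp\Big\|\sum_{k\ge0}\tr(B^{2k})\,A^k(A^k)^\top\Big\|
+\sum_{k\ge0}\|B\|^{2k}\|A^k\|_{\HS}^2 .
\]
\end{thm}

\begin{proof}
After multiplying $X_t$ on the right by an orthogonal matrix, we may take
$B=\diag(\beta_j)$ with $|\beta_j|$ non-increasing. The columns are then
independent, with $\Sigma_j=\sum_k\beta_j^{2k}A^k(A^k)^\top$. The two terms in
the statement are $b$ and $a$. Since $\Sigma_1\succeq\Sigma_2\succeq\cdots$, we
have $j\|\Sigma_j\|\le b$, so the logarithmic term in Corollary~\ref{cor:norm}
can be dropped.
\end{proof}

The constants do not deteriorate near a unit root. By Theorem~\ref{thm:out},
the spectrum of $X_tX_t^\top$ has no outliers on the scale $a+b$ as long as
$\|\Sigma_1\|\log\{e\min(n,p)\}=o(a+b)$.

\subsection{Mixture models}

Consider a mixture of the laws $N(0,\Gamma_i)$, numbered so that
$\|\Gamma_i\|$ is non-increasing. Condition on the labels, and suppose that
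component $i$ is observed $n_i\ge1$ times.

\begin{thm}
Whatever the number of components,
\[
\E\|S\|\asymp\Big\|\sum_in_i\Gamma_i\Big\|+\max_i\tr\Gamma_i
+\max_i\|\Gamma_i\|\log(1+i).
\]
\end{thm}

\begin{proof}
Let $N_i=n_1+\cdots+n_i$. Since $n_l\|\Gamma_l\|\le b$ for each $l$, we have
$i\le N_i\le ib/\|\Gamma_i\|$. Hence $\|\Gamma_i\|\log(1+N_i)$ lies between
$\|\Gamma_i\|\log(1+i)$ and $\|\Gamma_i\|\log(1+i)+b$. Apply
Corollary~\ref{cor:norm}.
\end{proof}

Theorem~\ref{thm:main} can be applied conditionally in the same way to any
mixture of centred Gaussian laws, including heavy-tailed ones such as the
multivariate $t$ distribution.

\appendix
\section{Proofs of the theorems}

\subsection{The expansion over pairings}\label{ssec:pair}

We have
$\tr S^k=\sum_{j_1,\ldots,j_k}
\tr(x_{j_1}x_{j_1}^\top\cdots x_{j_k}x_{j_k}^\top)$.
Number the $2k$ vectors in this product as \emph{slots} $1,\ldots,2k$ on a
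circle. Call $\{2i-1,2i\}$ a \emph{column corner}; its two slots carry the same
index $j_i$. Call $\{2i,2i+1\}$ a \emph{row corner}; its two slots are joined by
an inner product. The row corner $\{2k,1\}$ is the \emph{root corner}.

Let $\cP_k$ be the set of pairings of the slots. The pairs of $\pi\in\cP_k$ are
called \emph{edges}. Together with the column corners they form alternating
cycles, called \emph{column vertices}. Together with the row corners they form
alternating cycles, called \emph{row vertices}. Denote the two sets of vertices
by $\cC$ and $\cR$. Each edge lies in one vertex of each kind, so we obtain a
bipartite multigraph. Going round the circle traces a closed walk that uses
each edge twice. The graph is therefore connected, and its cycle rank is
\[
g(\pi)=k+1-|\cR|-|\cC|\in\{0,\ldots,k-1\}.
\]
A vertex of degree one corresponds to an edge that joins adjacent slots. By
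deleting such edges one at a time, we see that $g(\pi)=0$ exactly when $\pi$ is
non-crossing.

Wick's formula gives
\begin{equation}\label{eq:wick}
\E\tr S^k=\sum_{\pi\in\cP_k}w(\pi),\qquad
w(\pi)=\sum_{j:\cC\to\{1,\ldots,n\}}\ \prod_{r\in\cR}
\tr\prod_{e\in r}\Sigma_{j(e)} .
\end{equation}
Here $j(e)$ is the label of the column vertex of $e$, and the last product
follows the cyclic order of the edges in $r$. The same formula holds for
$\E\tr(S-\Sigma)^k$, with the sum restricted to pairings in which no edge is a
column corner.

The next lemma bounds these sums. It allows extra factors, which will be needed
for Theorem~\ref{thm:out}.

\begin{lem}\label{lem:key}
Let $\mathcal A$ be a unital $C^*$-algebra with a faithful positive trace
$\Tr$, containing $M_p(\C)$ as a unital subalgebra on which $\Tr=\tr$. Take a
finite connected bipartite multigraph with at least one edge, with vertex
classes $\cR,\cC$ and cycle rank $g$, and fix a cyclic order of the edges at
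each $r\in\cR$. For each edge $e$ let $B_e\in\mathcal A$ satisfy
$\|B_e\|\le1$, and for each $v\in\cC$ let $h_v:\{1,\ldots,n\}\to\C$ satisfy
$|h_v|\le1$. Then
\[
\bigg|\sum_{j:\cC\to\{1,\ldots,n\}}\ \prod_{v\in\cC}h_v(j(v))
\prod_{r\in\cR}\Tr\prod_{e\in r}\big(\Sigma_{j(e)}B_e\big)\bigg|
\le d\,a^{|\cR|-1}b^{|\cC|-1}s^g .
\]
\end{lem}

\begin{proof}
Choose $v_0\in\cC$ and fix its label $j(v_0)=j_0$. It is enough to bound the
sum over the other labels by
$(\tr\Sigma_{j_0})\,a^{|\cR|-1}b^{|\cC|-1}s^g$.

\smallskip
(a) \emph{Traces as matrix elements.}
Let $H=L^2(\mathcal A,\Tr)$, on which $\mathcal A$ acts by left multiplication.
Put $\sigma_j=\Sigma_j^{1/2}$, so that $\|\sigma_j\|_H^2=\tr\Sigma_j$. Suppose
that the edges at $r$ are $e_1,\ldots,e_q$ in cyclic order, with labels
$j_1,\ldots,j_q$. The factor belonging to $r$ equals
\begin{equation}\label{eq:word}
\big\langle\sigma_{j_1},\
B_{e_1}\sigma_{j_2}\sigma_{j_2}B_{e_2}\cdots
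\sigma_{j_q}\sigma_{j_q}B_{e_q}\,\sigma_{j_1}\big\rangle_H .
\end{equation}
We are free to choose which edge is $e_1$. Call \eqref{eq:word} the \emph{word}
of $r$, and call its $2q$ factors $\sigma$ \emph{letters}. The two letters
$\sigma_{j_1}$ at the ends are \emph{outer} and the others are \emph{inner}.
Each letter belongs to the column vertex of its edge.

\smallskip
(b) \emph{Ordering the letters.}
We merge the words into one list, keeping the order within each word, so that
\begin{equation}\label{eq:star}
\text{for each }v\ne v_0\text{, the first and last letters belonging to $v$
are inner.}
\end{equation}
Start with the empty list. While some word is unlisted, connectedness provides
an unlisted $r\in\cR$ adjacent to a column vertex $v$ that either equals $v_0$
or already occurs in the list. Let $e_1$ be an edge from $r$ to $v$. If
$v=v_0$, append the word of $r$ to the list. Otherwise insert it, as a block,
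directly after the first letter of $v$.

In the second case $v$ already has at least two letters in the list. The new
outer letters, which belong to $v$, are therefore neither its first nor its
last. All other new letters are inner. So \eqref{eq:star} is preserved at each
step. The outer letters of the word listed first belong to $v_0$.

\smallskip
(c) \emph{The sum as a composition of operators.}
Read the list from right to left. At each moment form the tensor product of a
copy of $H$ for each word that has been started but not finished, and a copy of
$\C^n$ for each $v\ne v_0$ that has been met and will be met again. This space
is $\C$ at the beginning and at the end. Let $(f_j)$ be the standard basis of
$\C^n$.

A letter in the word of $r$ that belongs to $v\ne v_0$ acts on the factors of
$r$ and $v$ as in the table, and as the identity on all other factors. Here
$y\in H$.
\[
\begin{array}{lll}
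\text{letter}&\text{map}&\text{norm at most}\\ \hline
\text{first one read for }v&y\mapsto\sum_jh_v(j)\,\sigma_jy\otimes f_j&\sqrt b\\
\text{last one read for }v&y\otimes f_j\mapsto\sigma_jy&\sqrt b\\
\text{any other inner letter}&y\otimes f_j\mapsto\sigma_jy\otimes f_j&\sqrt s\\
\text{right outer letter}&f_j\mapsto\sigma_j\otimes f_j&\sqrt a\\
\text{left outer letter}&y\otimes f_j\mapsto\langle\sigma_j,y\rangle_Hf_j&\sqrt a
\end{array}
\]
By \eqref{eq:star}, each such letter is of exactly one of these types. The
first bound follows from
$\sum_j\|\sigma_jy\|_H^2=\langle y,\Sigma y\rangle_H$, and the second follows
by taking adjoints. The last three maps are block diagonal in $j$, which gives
their bounds.

Letters belonging to $v_0$ act as in the last three lines, with $j=j_0$ and no
factor $\C^n$. The outer ones have norm $(\tr\Sigma_{j_0})^{1/2}\le\sqrt a$.
Each $B_e$ acts as a contraction on its copy of $H$, at its place in
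\eqref{eq:word}.

The factor $\C^n$ of $v$ forces all letters of $v$ to carry the same label, and
this label is summed once. Hence the composition of all the maps, multiplied by
$h_{v_0}(j_0)$, is the sum to be bounded. There are $2|\cR|$ outer letters, of
which at least two belong to $v_0$. There are $2(|\cC|-1)$ letters of the first
two types, and $2g$ letters remain. Multiplying the norms completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:ext} and Corollary~\ref{cor:sharp}}

Lemma~\ref{lem:key} gives $|w(\pi)|\le d\,p_0^{|\cR|-1}n_0^{|\cC|-1}$. For the
matrix $G$, the weight of $\pi$ is exactly $p_0^{|\cR|}n_0^{|\cC|}$. Sum over
the relevant pairings in \eqref{eq:wick} to obtain both inequalities of
Theorem~\ref{thm:ext}. A direct sum of $m$ copies of $G$ has $d=mp_0n_0$, which
gives equality.

For the corollary we use a standard estimate \cite[Theorem II.13]{DS}. With
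probability at least $1-2e^{-t^2/2}$, all eigenvalues of $(GG^\top)^{1/2}$ lie
within $\sqrt{p_0}+t$ of $\sqrt{n_0}$. Scale so that $s=1$; then $a,b\ge1$.
Take $p_0=\lceil a\rceil$ and $n_0=\lceil b\rceil$. As $GG^\top$ has size $p_0$
and rank $\min(p_0,n_0)$, Theorem~\ref{thm:ext} yields
\begin{align*}
\E\|X\|^{2k}&\le\frac d{\max(a,b)}\big(\sqrt a+\sqrt b+C\sqrt k\big)^{2k},\\
\E\|S-\Sigma\|^{2k}&\le\frac db\,C^{2k}\big(\sqrt{b(a+k)}+a+k\big)^{2k}.
\end{align*}
The choice $k=\lceil L/\eps\rceil$ in the first line gives \eqref{eq:sharp}. In
the second line take $k=\lceil a+L\rceil$ and use
$\log(d/b)\le L+\log a\le k$. This gives \eqref{eq:dev}. \qed

\medskip
We record two further consequences. First, if $a,b\le1$ and $s\le s'\le1$,
apply Theorem~\ref{thm:ext} to $X/\sqrt{s'}$ with
$p_0=n_0=\lceil1/s'\rceil$ to get
\begin{equation}\label{eq:mom}
\E\tr S^k\le d\,\{C(1+ks')\}^k .
\end{equation}
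Second, for $p_0=n_0=k$, formula \eqref{eq:wick} reads
$\sum_\pi k^{k+1-g(\pi)}=\E\tr(GG^\top)^k\le k(Ck)^k$. Hence
\begin{equation}\label{eq:count}
\#\{\pi\in\cP_k:g(\pi)=g\}\le C^kk^g .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bounds follow from Jensen's inequality and from Schur's theorem that
the eigenvalues of $X^\top X$ majorize its diagonal \cite{Bha}.

For a matrix $Y$ and $\lambda\ge0$, put
\[
F_\lambda(Y)=\tr(YY^\top-\lambda I)_+=\tr(Y^\top Y-\lambda I)_+ .
\]
On symmetric matrices, the map $A\mapsto\tr A_+$ is monotone and subadditive,
and $\tr(A-I)_+\le\|A\|_{\HS}^2$. Since
$(\sum_{i=1}^mY_i)(\sum_{i=1}^mY_i)^\top\preceq m\sum_iY_iY_i^\top$, we have
\begin{equation}\label{eq:split}
F_{m^2\lambda}\Big(\sum_{i=1}^mY_i\Big)\le m\sum_{i=1}^mF_\lambda(Y_i).
\end{equation}
We may discard columns that vanish identically. The main step is the following.

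\begin{prop}\label{prop:core}
Suppose that $a,b\le1$. Put $s_j=\|\Sigma_j\|$ and $\rho=\sum_je^{-1/s_j}$.
Then $\E F_C(X)\le C\rho$.
\end{prop}

\begin{proof}
(a) \emph{Increasing sets of columns and subspaces.}
Let $K_t=2^{9^t}$, $I_0=\emptyset$ and $V_0=\{0\}$, and write $P_t$ for the
orthogonal projection onto $V_t$. For $t\ge1$ define
\[
I_t=I_{t-1}\cup\{j:\tr(P_{t-1}\Sigma_j)>K_{t-1}^{-4}\}
\cup\{j:s_j\ge1/\log K_{t-1}\}.
\]
Let $V_t$ be spanned by $V_{t-1}$ and by the eigenvectors of
$\sum_{j\in I_t}\Sigma_j$ whose eigenvalues exceed $K_t^{-2}$. We claim that
\begin{equation}\label{eq:sizes}
|I_t|\le\rho K_t,\qquad\dim V_t\le2\rho K_t^3 .
\end{equation}
This holds for $t=0$; assume it for $t-1$. Since $b\le1$, we have
$\sum_j\tr(P_{t-1}\Sigma_j)\le\dim V_{t-1}$. The second set in the definition
of $I_t$ therefore has at most $2\rho K_{t-1}^7$ elements. The third has at
most $\rho K_{t-1}$, by the definition of $\rho$. Thus
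$|I_t|\le\rho(2K_{t-1}+2K_{t-1}^7)\le\rho K_t$. Since $a\le1$, the trace of
$\sum_{j\in I_t}\Sigma_j$ is at most $|I_t|$. So at most $\rho K_t^3$
dimensions are added to $V_{t-1}$, and \eqref{eq:sizes} follows.

Every column belongs to some $I_t$, and $I_1=\emptyset$ because
$s_j\le1<1/\log2$. The sets $D_t=I_t\setminus I_{t-1}$, $t\ge2$, thus partition
the columns. For $j\in D_t$,
\begin{equation}\label{eq:Dt}
s_j\le\frac1{\log K_{t-2}}=\frac{81}{\log K_t},\qquad
\tr(P_{t-2}\Sigma_j)\le K_{t-2}^{-4}.
\end{equation}
Put $Q_t=P_t-P_{t-1}$. For $j\in D_t$ write
\[
x_j=Q_tx_j+Q_{t-1}x_j+(I-P_t)x_j+P_{t-2}x_j .
\]
Let $X=W+W'+Y+Z$ be the resulting decomposition, in this order. By
\eqref{eq:split}, it suffices to treat the four matrices separately.

\smallskip
(b) \emph{The matrices $W$ and $W'$.}
The matrix $W$ is a direct sum of the blocks $W_t=(Q_tx_j)_{j\in D_t}$, so
$F_\lambda(W)=\sum_tF_\lambda(W_t)$. Apply \eqref{eq:mom} to $W_t$ with
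$s'=\min(1,81/\log K_t)$ and $k=\lceil2\log K_t\rceil$. By \eqref{eq:sizes} and
\eqref{eq:Dt}, $\E\tr(W_tW_t^\top)^k\le\rho K_tC_1^k$ for a universal $C_1$.
Take $\lambda=eC_1$ and use $(x-\lambda)_+\le x^k/\lambda^{k-1}$ for $x\ge0$.
This gives $\E F_\lambda(W_t)\le\lambda\rho/K_t$, and so
$\E F_\lambda(W)\le C\rho$. The same argument applies to $W'$.

\smallskip
(c) \emph{The matrix $Y$.}
Denote its columns by $y_j$, and let $T_t=\sum_{j\in D_t}\E y_jy_j^\top$. By
the choice of $V_t$ we have $\|T_t\|\le K_t^{-2}$. Also
$\sum_{u\le t}\tr T_u\le|I_t|$. Therefore
\[
\sum_{i\ne j}\E\langle y_i,y_j\rangle^2\le\tr\Big(\sum_tT_t\Big)^2
\le2\sum_t\|T_t\|\,|I_t|\le C\rho .
\]
Next, $\E\exp\{|x_j|^2/(4s_j)\}\le\exp\{\tr\Sigma_j/(2s_j)\}\le e^{1/(2s_j)}$.
With $u_+\le4s_je^{u/(4s_j)}$, this gives
$\E(|x_j|^2-6)_+\le4e^{-1/s_j}$. Split $Y^\top Y$ into its diagonal and
off-diagonal parts. Since $|y_j|\le|x_j|$,
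\[
\E F_7(Y)\le\sum_j\E(|x_j|^2-6)_++\sum_{i\ne j}\E\langle y_i,y_j\rangle^2
\le C\rho .
\]

\smallskip
(d) \emph{The matrix $Z$.}
Each of $\E XX^\top$, $\E WW^\top$, $\E W'W'^\top$ and $\E YY^\top$ has norm at
most one. For $W$ and $W'$ this holds because the expectations are block
diagonal, and for $Y$ it holds because $\sum_t\|T_t\|\le1$. As $Z=X-W-W'-Y$, we
obtain $\E ZZ^\top\preceq16I$. The columns $z_j$ of $Z$ are independent
Gaussian vectors. By \eqref{eq:Dt} and \eqref{eq:sizes},
\begin{align*}
\E F_{17}(Z)&\le\E\|ZZ^\top-\E ZZ^\top\|_{\HS}^2\le\sum_j\E|z_j|^4\\
&\le3\sum_{t\ge2}\sum_{j\in D_t}\{\tr(P_{t-2}\Sigma_j)\}^2
\le3\sum_{t\ge2}K_{t-2}^{-4}\dim V_{t-2}\le C\rho .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of part (i)]
Put $\Delta(\lambda)=\tr(\Sigma-\lambda I)_++\sum_j\E(|x_j|^2-\lambda)_+$. We
show that
\begin{equation}\label{eq:master}
\E F_{C_0\lambda}(X)\le C_0\Delta(\lambda)\qquad\text{for all }\lambda\ge0,
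\end{equation}
with a universal $C_0\ge1$. The case $\lambda=0$ is trivial, and by scaling we
may take $\lambda=1$.

Let $\Pi$ be the spectral projection of $\Sigma$ for $(2,\infty)$, and let
$J=\{j:\tr\Sigma_j>2\}$. Let $X'$ be obtained from $(I-\Pi)X$ by setting the
columns in $J$ to zero. Since $x\le2(x-1)$ for $x\ge2$,
\[
\E F_0(X-X')\le\tr(\Pi\Sigma)+\sum_{j\in J}\tr\Sigma_j\le2\Delta(1).
\]
Proposition~\ref{prop:core} applies to $X'/\sqrt2$, for which
$\rho\le\sum_je^{-2/\|\Sigma_j\|}$. If $\gamma\sim N(0,1)$, then
\[
\E(|x_j|^2-1)_+\ge\P\{\|\Sigma_j\|\gamma^2\ge2\}\ge c\,e^{-2/\|\Sigma_j\|}.
\]
So $\rho\le C\Delta(1)$, and \eqref{eq:split} gives \eqref{eq:master}.

Finally, $\phi(x)=\int_{[0,\infty)}(x-\lambda)_+\,\mu(d\lambda)$ for a positive
measure $\mu$. Integrating \eqref{eq:master} against $\mu$ gives
$\E\tr\phi(S/C_0)\le\tr\phi(\Sigma)+\sum_j\E\phi(|x_j|^2)$. Apply this to
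$x\mapsto\phi(C_0x)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\xi$ be the sequence that lists the eigenvalues of $\Sigma$ and the
entries of $\ell_X$. Its entries are independent. Write $\|\cdot\|_{(q)}$ for
the sum of the $q$ largest entries, or eigenvalues, and put
$m_q=\E\|\xi\|_{(q)}$.

\smallskip
(a) \emph{One value of $q$.}
Let $N_t$ be the number of entries of $\xi$ that exceed $t$. Then
$\Delta(\lambda)=\int_\lambda^\infty\E N_t\,dt$ and
$m_q=\int_0^\infty\E\min(N_t,q)\,dt$. By independence,
\[
\E\min(N_t,q)\ge q\big(1-\E e^{-N_t/q}\big)\ge q\big(1-e^{-\E N_t/(2q)}\big)
\ge\tfrac13\min(\E N_t,q).
\]
As $\E N_t$ is non-increasing, it follows that
$3m_q\ge\min_{\lambda\ge0}\{q\lambda+\Delta(\lambda)\}$. On the other hand,
$\|S\|_{(q)}\le qC_0\lambda+F_{C_0\lambda}(X)$. So \eqref{eq:master} gives
$\E\|S\|_{(q)}\le3C_0m_q$.

\smallskip
(b) \emph{All values of $q$ at once.}
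The variable $\psi_q=\|S\|_{(q)}^{1/2}$ is the maximum of $\|PX\|_{\HS}$ over
orthogonal projections $P$ of rank at most $q$. It is a $1$-Lipschitz function
of $X$ in the Hilbert--Schmidt norm. The Gaussian Poincar\'e inequality gives
$\operatorname{Var}\psi_q\le s\le m_1$.

For $i\ge0$, let $q_i$ be the largest $q\le p$ with $m_q\le2^im_1$. Given
$q\le p$, take the least $i$ with $q\le q_i$. Then $m_q\ge2^{i-1}m_1$, and by
(a),
\[
\frac{\|S\|_{(q)}}{m_q}\le\frac{2^{1-i}\psi_{q_i}^2}{m_1}
\le\zeta:=12C_0+\frac4{m_1}\sum_{l\ge0}2^{-l}(\psi_{q_l}-\E\psi_{q_l})^2 .
\]
Moreover $\E\zeta\le12C_0+8$. The eigenvalues of $S$ are thus weakly majorized
by $\zeta\,\E\xi^\downarrow$, where $\xi^\downarrow$ is the decreasing
rearrangement of $\xi$. By Ky Fan's dominance theorem \cite{Bha} and Jensen's
inequality,
\[
\Phi(S)\le\zeta\,\Phi(\E\xi^\downarrow)\le\zeta\,\E\Phi(\xi)
\le\zeta\{\Phi(\Sigma)+\E\Phi(\ell_X)\}.
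\]
Take expectations.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:norm} and~\ref{cor:subg}}

Apply Theorem~\ref{thm:main}(ii) with the maximum norm. The first two moments
of any norm of a centred Gaussian vector are comparable, so this gives the
first equivalence in Corollary~\ref{cor:norm}. Let
$h=\max_j\{\|\Sigma_j\|\log(1+j)\}^{1/2}$. Gaussian concentration gives
$\P\{|x_j|>\sqrt a+th\}\le(1+j)^{-t^2/2}$, and hence
$\E\max_j|x_j|\le\sqrt a+Ch$. Conversely, $\E\max_j|x_j|\ge c\sqrt a$.
Projecting each of the first $j$ columns onto its leading eigenvector shows
that $\E\max_i|x_i|\ge c\{\|\Sigma_j\|\log(1+j)\}^{1/2}$. This proves the
second equivalence.

For Corollary~\ref{cor:subg} we use Talagrand's comparison theorem, which
combines the generic chaining tail bound with the majorizing measure theorem
\cite[Chapter 2]{Tal}. It states the following. Let $X$ be a centred Gaussian
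vector, and let $Y$ satisfy
$\E e^{\langle u,Y\rangle}\le\E e^{K\langle u,X\rangle}$ for all $u$. Then
$\{\E N(Y)^2\}^{1/2}\le CK\,\E N(X)$ for every norm $N$.

By duality, $\Phi(YY^\top)$ is the supremum of $\tr(BYY^\top)$ over a set of
non-negative definite matrices $B$. So $N(Y)=\Phi(YY^\top)^{1/2}$ is a norm.
Hence $\E\Phi(YY^\top)\le CK^2\E\Phi(S)$, and Theorem~\ref{thm:main} applies.
\qed

\subsection{Proof of Theorem~\ref{thm:out}}\label{ssec:out}

(a) \emph{The free model.}
Let $(\mathbf s_{ij})$ be a free family of standard semicircular elements in a
$C^*$-algebra $\mathcal B$ with a faithful tracial state $\tau$ \cite{NS}. With
$(e_i)$ and $(f_j)$ the standard bases of $\R^p$ and $\R^n$, put
\[
\bX=\sum_{i,j}\Sigma_j^{1/2}e_if_j^\top\otimes\mathbf s_{ij},\qquad
\bS=\bX\bX^*\in\mathcal A=M_p(\C)\otimes\mathcal B,\qquad\Tr=\tr\otimes\tau .
\]
By the free Wick formula, moments of $\bX$ and $\bX^*$, with deterministic
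matrices inserted, are obtained from those of $X$ and $X^\top$ by keeping only
the non-crossing pairings. Define
\[
R(z)=(z-\bS)^{-1},\qquad\bar R(z)=(\mathrm{id}\otimes\tau)R(z),\qquad
\theta_j(z)=1+\tau\big((\bX^*R(z)\bX)_{jj}\big).
\]
For large $|z|$ we have
$\theta_j=\sum_{u\ge0}z^{-u}\tau\big(((\bX^*\bX)^u)_{jj}\big)$. Splitting a
non-crossing pairing at the partner of its first slot gives
\[
z\bar R=I+\sum_j\theta_j\Sigma_j\bar R,\qquad
\theta_j=1+\theta_j\tr(\Sigma_j\bar R).
\]
Thus $M=-\bar R$ solves \eqref{eq:mde}, and $\nu$ is the spectral distribution
of $\bS$ with respect to $p^{-1}\Tr$. By faithfulness, $\supp\nu$ is the
spectrum of $\bS$. There are at most $4^k$ non-crossing pairings in $\cP_k$,
and each has $|w(\pi)|\le d$ by Lemma~\ref{lem:key}. Hence
$\supp\nu\subset[0,4]$ and $\|\bX\|\le2$.

\smallskip
(b) \emph{The skeleton of a pairing.}
Let $g(\pi)=g\ge1$, and call the row vertex containing the root corner the
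\emph{root}. Repeatedly delete vertices of degree one other than the root. What
remains is the \emph{core}. Its \emph{nodes} are the root and the vertices of
degree at least three in the core. The core is a union of paths between nodes.
If there are $m_0$ paths, then there are $m_0+1-g$ nodes. Counting degrees
gives $2m_0\ge3(m_0-g)+1$, that is, $m_0\le3g-1$.

On each path that has interior row vertices, leave unmarked the part between
the first and the last of them. Mark all other edges of the core. Each path has
at most four marked edges, so their total number $m$ is at most $12g-4$.

The unmarked edges of the whole graph form disjoint trees, possibly reduced to
single vertices, of two types.
\begin{enumerate}
\item[(I)] The tree contains exactly one vertex of the core, which is a node or
a column vertex.
\item[(II)] The tree contains the unmarked part of a path. It meets exactly two
marked edges, and it meets them at row vertices.
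\end{enumerate}
The $2m$ marked slots divide $1,\ldots,2k$ into $2m+1$ possibly empty
\emph{gaps}. During a gap the walk stays in one tree, and it starts and ends at
vertices of the same kind. Each gap therefore has even length. Deleting the
gaps leaves a pairing $\hat\pi\in\cP_m$, the \emph{skeleton} of $\pi$. Its
graph is obtained by contracting each tree to a point, so $g(\hat\pi)=g$. The
trees of type (II) become exactly the non-root row vertices of degree two. Each
corner of $\hat\pi$ carries one gap, except that the root corner carries two.
So there are $m+1$ row gaps and $m$ column gaps.

The pairings with a given skeleton $\hat\pi$ are obtained, each exactly once,
by choosing even lengths for the gaps and making the following independent
choices.
\begin{enumerate}
\item[(I)] Each gap at a vertex of type (I) is filled with a non-crossing
pairing of its own slots.
\item[(II)] The two gaps at a vertex of type (II) are joined into a circle, in
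the order and direction in which the alternating cycle of that vertex runs
through them. They are filled with a non-crossing pairing of that circle.
\end{enumerate}
Indeed, by Section~\ref{ssec:pair} these are exactly the fillings for which the
inserted edges form trees of the stated types. Such a filling attaches pendant
trees and lengthens the unmarked parts of the paths. It changes neither the
nodes nor the marked edges.

\smallskip
(c) \emph{Summing over the fillings.}
For $g\ge1$ let
\[
\mathcal W_g(z)=\sum_{k\ge1}z^{-k-1}\sum_{\pi\in\cP_k:\,g(\pi)=g}w(\pi).
\]
By Lemma~\ref{lem:key} and \eqref{eq:count}, the series converges absolutely
for large $|z|$. Fix a skeleton and the labels of its column vertices. If the
gaps have lengths $2u_0,\ldots,2u_{2m}$, then $k=m+\sum_iu_i$. We can therefore
distribute $z^{-k-1}$ by giving $z^{-u-1}$ to each row gap of length $2u$, and
$z^{-u}$ to each column gap of length $2u$.

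Now sum over the fillings in (b), using the free Wick formula.
\begin{itemize}
\item A gap at a column vertex with label $j$ contributes the scalar
$\theta_j(z)$.
\item A gap at a row vertex of type (I) inserts the matrix $\bar R(z)$ into the
trace at that vertex. This matrix is symmetric, so the direction in which the
gap is traversed does not matter.
\item A vertex of type (II) whose two edges have labels $j,l$ contributes
$\Tr\{\Sigma_jR(z)\Sigma_lR(z)\}$.
\end{itemize}
Thus $\mathcal W_g$ is a finite sum, over skeletons, of expressions of the form
treated in Lemma~\ref{lem:key}. In particular it extends holomorphically to
$\C\setminus\supp\nu$.

Let $0<\delta\le1$ and $\dist(z,\supp\nu)\ge\delta$. Then $\|R\|$ and
$\|\bar R\|$ are at most $1/\delta$, and $|\theta_j|\le5/\delta$. Since
$2m+1\le24g$, the lemma bounds the contribution of one skeleton by
$d\,s^g(5/\delta)^{24g}$. By \eqref{eq:count}, the number of skeletons is at
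most $\sum_{m\le12g}C^mm^g\le(C'g)^g$. Hence
\begin{equation}\label{eq:Wg}
|\mathcal W_g(z)|\le d\,\big(C_2\,g\,s\,\delta^{-24}\big)^g
\end{equation}
for a universal $C_2$.

\smallskip
(d) \emph{Expected traces of polynomials.}
Let $U=\{x+iy:\dist(x,\supp\nu)<\delta,\ |y|<\delta\}$. This is a union of
disjoint rectangles of total perimeter at most $24$, whose boundaries stay at
distance at least $\delta$ from $\supp\nu$. Put
$k=\lfloor\delta^{24}/(8C_2s)\rfloor$, and let $P$ be a polynomial of degree at
most $4k+1$. By \eqref{eq:wick} and Cauchy's theorem,
\[
\E\tr P(S)=\Tr P(\bS)+\sum_{g=1}^{4k}\frac1{2\pi i}
\oint_{\partial U}P(z)\mathcal W_g(z)\,dz .
\]
For $g\le4k$, the right side of \eqref{eq:Wg} is at most $d\,2^{-g}$.
Therefore
\begin{equation}\label{eq:poly}
|\E\tr P(S)-\Tr P(\bS)|\le Cd\,\sup_U|P| .
\end{equation}

\smallskip
(e) \emph{Excluding outliers.}
By \eqref{eq:mom}, applied with the exponent $\lceil1/s\rceil$, there is a
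universal $\Lambda\ge5$ such that $\P\{\|S\|>\Lambda\}\le de^{-1/s}$. Fix
$\lambda\in[0,\Lambda]$ with $\dist(\lambda,\supp\nu)\ge4\delta$, and let
\[
Q(z)=1-\frac{(z-\lambda)^2}{(2\Lambda)^2},\qquad
\eta=\frac{\delta^2}{(2\Lambda)^2}.
\]
For $z=x+iy\in U$ we have $|x-\lambda|\ge3\delta\ge3|y|$. The number
$t=(x-\lambda)^2/(2\Lambda)^2$ lies in $[9\eta,1/2]$, and so
\[
|Q(z)|^2\le1-\tfrac{16}9t+\tfrac{100}{81}t^2\le1-t\le1-9\eta .
\]
On $[\lambda-\delta,\lambda+\delta]$ we have $Q^2\ge1-2\eta$.

If $\lambda\ge2\delta$, take $P(z)=zQ(z)^{2k}/\delta$. Since $\Tr\bS=d$, we
have $\Tr P(\bS)\le(d/\delta)(1-9\eta)^k$. If $\lambda<2\delta$, take
$P=Q^{2k}$. In this case $\supp\nu\subset[4\delta,4]$, so $p\le d/(4\delta)$,
and the same bound on $\Tr P(\bS)$ holds.

In both cases $P\ge0$ on $[0,\infty)$, $P\ge(1-2\eta)^k$ on
$[\lambda-\delta,\lambda+\delta]$, and $\sup_U|P|\le(C/\delta)(1-9\eta)^k$.
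Markov's inequality and \eqref{eq:poly} give
\[
\P\{S\text{ has an eigenvalue in }[\lambda-\delta,\lambda+\delta]\}
\le\frac{Cd}\delta\Big(\frac{1-9\eta}{1-2\eta}\Big)^k
\le\frac{Cd}\delta\exp\Big(-\frac{c\,\delta^{26}}s\Big).
\]
Finally, set $\delta=\eps/5$. Every point of $[0,\Lambda]$ at distance more
than $\eps$ from $\supp\nu$ lies within $\delta$ of a point
$\lambda\in\delta\mathbb Z\cap[0,\Lambda]$ with
$\dist(\lambda,\supp\nu)\ge4\delta$. A union bound over these at most $C/\eps$
points completes the proof. \qed

\begin{thebibliography}{99}
\small

\bibitem{BS98} Bai, Z. D. and Silverstein, J. W. (1998). No eigenvalues outside
the support of the limiting spectral distribution of large-dimensional sample
covariance matrices. \emph{Ann. Probab.} \textbf{26} 316--345.

\bibitem{BBvH} Bandeira, A. S., Boedihardjo, M. T. and van Handel, R. (2023).
Matrix concentration inequalities and free probability. \emph{Invent. Math.}
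\textbf{234} 419--487.

\bibitem{BvH} Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic
bounds on the norm of random matrices with independent entries. \emph{Ann.
Probab.} \textbf{44} 2479--2506.

\bibitem{Bha} Bhatia, R. (1997). \emph{Matrix Analysis}. Springer.

\bibitem{BrvH} Brailovskaya, T. and van Handel, R. (2024). Extremal random
matrices with independent entries and matrix superconcentration inequalities.
arXiv:2401.06284.

\bibitem{Buc} Buchholz, A. (2001). Operator Khintchine inequality in
non-commutative probability. \emph{Math. Ann.} \textbf{319} 1--16.

\bibitem{CHZ} Cai, T. T., Han, R. and Zhang, A. R. (2022). On the
non-asymptotic concentration of heteroskedastic Wishart-type matrix.
\emph{Electron. J. Probab.} \textbf{27}.

\bibitem{CMS} Chapuy, G., Marcus, M. and Schaeffer, G. (2009). A bijection for
rooted maps on orientable surfaces. \emph{SIAM J. Discrete Math.} \textbf{23}
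1587--1611.

\bibitem{CGTvH} Chen, C.-F., Garza-Vargas, J., Tropp, J. A. and van Handel, R.
(2024). A new approach to strong convergence. arXiv:2405.16026.

\bibitem{CL} Chen, G. and Lyu, X. (2026). Tracy--Widom law for sample
covariance matrices under quadratic form concentration. arXiv:2610.41416.

\bibitem{CXY} Chen, R., Xiao, H. and Yang, D. (2021). Autoregressive models for
matrix-valued time series. \emph{J. Econometrics} \textbf{222} 539--560.

\bibitem{DS} Davidson, K. R. and Szarek, S. J. (2001). Local operator theory,
random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach
Spaces} \textbf{I} 317--366. North-Holland.

\bibitem{FMPW} Fan, Z., Ma, R., Paquette, E. and Wang, Z. (2026). Anisotropic
local law for non-separable sample covariance matrices. arXiv:2602.17960.

\bibitem{FS} Feldheim, O. N. and Sodin, S. (2010). A universality result for
the smallest eigenvalues of certain sample covariance matrices. \emph{Geom.
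Funct. Anal.} \textbf{20} 88--123.

\bibitem{HT} Haagerup, U. and Thorbj\o rnsen, S. (1999). Random matrices and
$K$-theory for exact $C^*$-algebras. \emph{Doc. Math.} \textbf{4} 341--450.

\bibitem{KA} Kammoun, A. and Alouini, M.-S. (2016). No eigenvalues outside the
limiting support of generally correlated Gaussian matrices. \emph{IEEE Trans.
Inform. Theory} \textbf{62} 4312--4326.

\bibitem{KL} Koltchinskii, V. and Lounici, K. (2017). Concentration
inequalities and moment bounds for sample covariance operators.
\emph{Bernoulli} \textbf{23} 110--133.

\bibitem{LvHY} Lata\l a, R., van Handel, R. and Youssef, P. (2018). The
dimension-free structure of nonhomogeneous random matrices. \emph{Invent.
Math.} \textbf{214} 1031--1080.

\bibitem{MM} Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for
sample covariance matrices under quadratic-form concentration.
arXiv:2609.09440.

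\bibitem{MWY} Mei, T., Wang, C. and Yao, J. (2021). On singular values of data
matrices with general independent columns. arXiv:2108.06677.

\bibitem{NS} Nica, A. and Speicher, R. (2006). \emph{Lectures on the
Combinatorics of Free Probability}. Cambridge University Press.

\bibitem{Rud} Rudelson, M. (1999). Random vectors in the isotropic position.
\emph{J. Funct. Anal.} \textbf{164} 60--72.

\bibitem{Seg} Seginer, Y. (2000). The expected norm of random matrices.
\emph{Combin. Probab. Comput.} \textbf{9} 149--166.

\bibitem{Tal} Talagrand, M. (2014). \emph{Upper and Lower Bounds for Stochastic
Processes}. Springer.

\bibitem{WCDS} Wagner, S., Couillet, R., Debbah, M. and Slock, D. T. M. (2012).
Large system analysis of linear precoding in correlated MISO broadcast channels
under limited feedback. \emph{IEEE Trans. Inform. Theory} \textbf{58}
4509--4537.

\bibitem{Yin} Yin, Y. (2020). On the singular value distribution of
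large-dimensional data matrices whose columns have different correlations.
\emph{Statistics} \textbf{54} 353--374.

\bibitem{ZL} Zheng, X. and Li, Y. (2011). On the estimation of integrated
covariance matrices of high dimensional diffusion processes. \emph{Ann.
Statist.} \textbf{39} 3121--3151.

\end{thebibliography}
\end{document}
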